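\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\h{{\mathfrak h}}
\newcommand\kk{{\mathfrak k}}
\newcommand\hh{{\hat{\mathfrak h}}}
\newcommand\hk{{\hat{\mathfrak k}}}
\newcommand\sk{\operatorname{sk}}
\newcommand\Z{\mathbf{Z}}
\newcommand\R{\mathbf{R}}

\title[Uniform growth for CAT(0) square complexes]{A short proof of uniform exponential growth for CAT(0) square complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kar and Sageev proved that a finite set of hyperbolic automorphisms of a CAT(0) square complex stabilizes a line or a flat plane, unless two words of length at most 10 in it freely generate a free semigroup. We give a shorter and more elementary proof. A single ping-pong argument with two cases controls the hyperplanes crossed by the axes. It follows that either all the axes are parallel or these hyperplanes form a grid, and in both cases an argument in a tree gives the invariant flat.
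\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with a finite generating set $S$, and let $B(S,n)$ be the set of elements of word length at most $n$. Put
\[\omega(G,S)=\lim_{n\to\infty}|B(S,n)|^{1/n},\qquad \omega(G)=\inf_S\omega(G,S).\]
One says that $G$ has \emph{uniform exponential growth} when $\omega(G)>1$. Answering a question of Gromov, Wilson \cite{Wilson} showed that this is stronger than exponential growth.

Call two elements a \emph{free pair} if they freely generate a free semigroup. A free pair in $B(S,L)$ gives $\omega(G,S)\geq\sqrt[L]{2}$. Short free pairs are found for actions on trees in \cite{BdlH,AN}. Kar and Sageev \cite{KS} found them in dimension two.

\begin{theorem}[Kar--Sageev]\label{Main}
Let $X$ be a CAT(0) square complex and $F$ a finite non-empty set of hyperbolic automorphisms of $X$. At least one of the following holds:
\begin{enumerate}
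\item two words of length at most $10$ in $F$ form a free pair;
\item some flat in $X$ of dimension $1$ or $2$ is invariant under every element of $F$.
\end{enumerate}
\end{theorem}

As in \cite{KS}, words may involve inverses.

\begin{corollary}[Kar--Sageev]\label{Cor}
If a finitely generated group $G$ acts freely on a CAT(0) square complex and is not virtually abelian, then $\omega(G)\geq\sqrt[10]{2}$.
\end{corollary}

Jankiewicz \cite{J} carried part of the argument of \cite{KS} to higher dimensions, with a weaker conclusion. Gupta, Jankiewicz and Ng \cite{GJN} built on Theorem \ref{Main} to allow elliptic generators. We know of no proof of the theorem itself other than the original one.

The purpose of this paper is to simplify that proof, which we do in two places. First, Kar and Sageev sort hyperplanes into those skewered by, parallel to, and peripheral to an element, and examine the resulting configurations one by one. We ask only whether a halfspace is \emph{small} (Definition \ref{Small}), and look at the place where a nested sequence of halfspaces becomes small. This leaves two configurations. The resulting Proposition \ref{Key} takes the place of both their ``All or nothing'' lemma and their proposition ``Not skewering means parallel''.

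Second, they obtain the flat from a product subcomplex attached to each element. One factor is embedded in the plane by a theorem on intervals of ultrafilters, its possible shapes are classified, and three types of pairs of generators are then analyzed and combined. We need none of this. We treat all of $F$ at once, and build the plane directly from a grid of hyperplanes.

Several ideas are retained from \cite{KS}: skewer sets, ping-pong on halfspaces, the use of the Ramsey number $R(3,3)=6$, and the comparison of an element with its conjugates on a tree of parallel lines. The two families of words in Proposition \ref{Key} are essentially among those used there. Only standard facts about CAT(0) spaces, hyperplanes and trees are quoted. In Remark \ref{Eight}, which is not needed for the theorem, we lower the constant from $10$ to $8$.

\section{Hyperplanes and hyperbolic elements}

Throughout, $X$ is a CAT(0) square complex, and segments and lines are geodesics in the CAT(0) metric. Two lines are \emph{parallel} if one lies in a bounded neighborhood of the other. We recall the basic properties of hyperplanes; see \cite{CS,S}.

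A hyperplane $\hh$ is a convex subset of $X$. It is a tree with edges of length one, and the midpoint of each edge lies on another hyperplane. Its complement has two components $\h$ and $\h^*$, the (open) \emph{halfspaces}. Two distinct hyperplanes either are at distance at least $1$, or \emph{cross} at right angles in a single point. If $\hh$ and $\hk$ do not cross, then $\h$ and $\kk$ are nested, are disjoint, or cover $X$. Since $\dim X\leq2$, \emph{no three hyperplanes cross pairwise}.

A segment meets only finitely many hyperplanes. A line $\ell$ either misses $\hh$, lies in $\hh$, or \emph{crosses} $\hh$, passing from one side to the other at a single point. Every line crosses some hyperplane. If $\ell$ crosses $\hh$, then by convexity of the distance to $\hh$ it goes arbitrarily deep into both $\h$ and $\h^*$. Hence parallel lines cross the same hyperplanes.

For each hyperbolic automorphism $g$, fix an axis $\ell_g$, that is, a line along which $g$ translates. The \emph{skewer set} $\sk(g)$ is the set of hyperplanes crossed by $\ell_g$. It is non-empty, and $\langle g\rangle$ acts on it freely with finitely many orbits.

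\begin{lemma}\label{Basic}
Let $g$ be hyperbolic and let $\h$ be a halfspace.
\begin{enumerate}
\item If $\hh\in\sk(g)$, then for one of $c=g^{\pm2}$ we have $c\h\subset\h$ and $X=\bigcup_{n\geq0}c^{-n}\h$.
\item If a non-zero power of $g$ stabilizes $\hh$, then $\hh$ crosses every member of $\sk(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Invert $g$ if necessary so that it translates $\ell_g$ towards $\h$. The distinct hyperplanes $\hh,g\hh,g^2\hh$ do not cross pairwise, so $g^m\hh$ misses $\hh$ for some $m\in\{1,2\}$. Their order along $\ell_g$ gives $g^m\h\subset\h$, and so $g^2\h\subset\h$. A segment from $\h$ to a point outside every $g^{-2n}\h$ would meet infinitely many hyperplanes.

(2) The axis lies in a bounded neighborhood of $\hh$. So $\hh$ has points on both sides of every hyperplane crossed by the axis.
\end{proof}

\section{Parallel lines and grids}

Let $\ell$ be a line in $X$. The lines parallel to $\ell$ are the fibers $\R\times\{t\}$ of a convex subset of $X$ that splits isometrically as $\R\times T_\ell$ \cite[II.2.14]{BH}. The automorphisms sending $\ell$ to a parallel line act isometrically on $T_\ell$.

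\begin{lemma}\label{Tree}
The space $T_\ell$ is an $\R$-tree.
\end{lemma}

\begin{proof}
Take a hyperplane $\hh$ crossed by $\ell$. It meets every fiber, so the subtree $\hh\cap(\R\times T_\ell)$ projects onto $T_\ell$. The projection sends segments to segments. Thus every geodesic triangle in $T_\ell$ is the image of a triangle in a tree, and each of its sides lies in the union of the other two.
\end{proof}

A \emph{chain} is a set of pairwise disjoint hyperplanes crossed by a common line. The line orders a chain like an interval of $\Z$, and each member separates the earlier members from the later ones. A \emph{grid} is a union $\Sigma_1\sqcup\Sigma_2$ of two bi-infinite chains such that every member of $\Sigma_1$ crosses every member of $\Sigma_2$.

\begin{lemma}\label{Plane}
The convex hull $E$ of the crossing points of a grid is a flat plane. Each hyperplane of the grid meets $E$ in a line.
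\end{lemma}

\begin{proof}
Write the chains as $(\hh_i)_{i\in\Z}$ and $(\hk_j)_{j\in\Z}$, and put $p_{i,j}=\hh_i\cap\hk_j$. For $n\geq1$, the quadrilateral with vertices $p_{\pm n,\pm n}$ has four right angles. By the Flat Quadrilateral Theorem \cite[II.2.11]{BH}, its convex hull is a Euclidean rectangle $R_n$. If $|i|,|j|<n$, then $\hh_i$ joins one pair of opposite sides of $R_n$ and $\hk_j$ joins the other pair, so $p_{i,j}\in R_n$. Thus the $R_n$ increase and their union is $E$. The sides of $R_n$ are at distance at least $n$ from $p_{0,0}$, so $E$ is a plane. Finally, $\hh_i\cap E$ is convex, has empty interior and meets every $\hk_j$, so it is a line. The same holds for $\hk_j\cap E$.
\end{proof}

\begin{lemma}\label{Same}
Let $a$ and $b$ be hyperbolic, with $\sk(a)=\sk(b)=\Sigma$. If $\ell_a$ and $\ell_b$ are not parallel, then $\Sigma$ is a grid.
\end{lemma}

\begin{proof}
For $\hh\in\Sigma$, let $C(\hh)$ be the set of members of $\Sigma$ that cross $\hh$. No two of them cross, so $C(\hh)$ is a chain.

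\emph{The chain $C(\hh)$ is non-empty.} A hyperplane outside $\Sigma$ that separates a point of $\ell_a$ from a point of $\ell_b$ separates the two axes, so there is only a finite number $N$ of these. If $C(\hh)$ were empty, then for every $n\in\Z$ the segment in $a^n\hh$ from $\ell_a$ to $\ell_b$ would cross only such hyperplanes. It would have length at most $N+1$, and the axes would be parallel.

\emph{The chain $C(\hh)$ is bi-infinite.} Consider all the points $\hh\cap\hk$, where $\hh\in\Sigma$ and $\hk$ is an end of $C(\hh)$, that is, a member that does not separate two others. This set of points is invariant under $a$ and $b$. Each chain has at most two ends, so the set is a finite union of $\langle a\rangle$-orbits, and also of $\langle b\rangle$-orbits. If it were non-empty, it would be at finite Hausdorff distance from both axes.

\emph{If $\hh,\hh'\in\Sigma$ are disjoint, then $C(\hh)=C(\hh')$.} Say $\hh$ comes before $\hh'$ along $\ell_a$. A member of $C(\hh)$ that meets $\ell_a$ after $\hh'$ has points on both sides of $\hh'$, so it lies in $C(\hh')$. Likewise, a member of $C(\hh')$ that meets $\ell_a$ before $\hh$ lies in $C(\hh)$. Every member of either chain therefore separates two members of $C(\hh)\cap C(\hh')$, and so crosses both $\hh$ and $\hh'$.

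Now fix a crossing pair $\hh,\hk\in\Sigma$. No member of $\Sigma$ crosses both. By the last step, a member outside $C(\hh)$ crosses all of $C(\hh)$, including $\hk$. So $\Sigma=C(\hh)\sqcup C(\hk)$ is a grid.
\end{proof}

\section{Ping-pong and small halfspaces}

All our free pairs come from the usual ping-pong lemma for semigroups.

\begin{lemma}\label{PingPong}
Let $u,v$ be elements of a group acting on a set, and let $Z$ be a non-empty subset. If $uZ$ and $vZ$ are disjoint subsets of $Z$, then $u,v$ is a free pair.
\end{lemma}

\begin{proof}
Given two distinct positive words, cancel their common prefix. If both remainders are non-empty, they send $Z$ to disjoint sets. If one is empty, the other sends $Z$ to a proper subset of $Z$.
\end{proof}

\subsection{Trees}

We quote two classical facts about $\R$-trees; see \cite[I.6]{Serre} and \cite[Chapter 3]{Chiswell}. An isometry with no fixed point translates along a line. If a finite set of isometries has no common fixed point, then one of them, or a product of two of them, has no fixed point (Serre's lemma). The next lemma is also well known; compare \cite{AN,KS}.

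\begin{lemma}\label{TreePair}
If isometries $g_1,g_2$ of an $\R$-tree $T$ translate along distinct lines $\lambda_1,\lambda_2$, then $g_1^{\pm1},g_2^{\pm1}$ is a free pair for some choice of signs.
\end{lemma}

\begin{proof}
If the lines are disjoint, let $p_i\in\lambda_i$ be their closest points. Otherwise let $p_1=p_2$ be an endpoint of $\lambda_1\cap\lambda_2$. Two components of $T-\{p_i\}$ meet $\lambda_i$. Name them $U_i,V_i$ so that $U_i$ misses the other line. Then $U_1$ is disjoint from $U_2\cup V_2$, and $U_2$ from $U_1\cup V_1$. After inverting $g_i$ if necessary, we have $g_i(T-V_i)\subset U_i$. Apply Lemma \ref{PingPong} with $Z=U_1\cup U_2$.
\end{proof}

\subsection{Square complexes}

The following notion supplies disjoint halfspaces.

\begin{definition}\label{Small}
Let $b$ be hyperbolic. A halfspace $\h$ is \emph{small} for $b$ if $\h\cap\ell_b=\emptyset$ and $b^2\h\neq\h$.
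\end{definition}

\begin{lemma}\label{Three}
If $\h$ is small for $b$, then among any three terms of the sequence $\h,b\h,\dots,b^5\h$, two are disjoint.
\end{lemma}

\begin{proof}
The translates $b^i\h$ all miss $\ell_b$ and are at the same distance from it. So no two cover $X$, and none properly contains another. It therefore suffices to find, among the three terms, two distinct halfspaces whose hyperplanes do not cross.

If the $\langle b\rangle$-orbit of $\h$ is infinite, the three terms are distinct, and their hyperplanes cannot cross pairwise. If it is finite, it has at least three elements, so the three terms are not all equal. In this case their hyperplanes all cross a common member of $\sk(b)$ by Lemma \ref{Basic}(2), so no two of them cross.
\end{proof}

\section{Main argument}

\begin{proposition}\label{Key}
Let $a$ and $b$ be hyperbolic, and suppose that no two words of length at most $10$ in $a,b$ form a free pair. Then $b^2$ stabilizes every hyperplane in $\sk(a)-\sk(b)$.
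\end{proposition}

\begin{proof}
Suppose that $\hh\in\sk(a)-\sk(b)$ is not stabilized by $b^2$. One of its halfspaces, say $\h$, misses $\ell_b$ and so is small for $b$. Take $c=a^{\pm2}$ as in Lemma \ref{Basic}(1). For large $n$, the halfspace $c^{-n}\h$ meets $\ell_b$ and is not small. Hence some $\kk=c^{-n}\h$ satisfies
\[c\kk\subset\kk,\qquad c\kk\text{ is small},\qquad \kk\text{ is not small}.\]

\emph{Case 1: $\kk^*$ is not small.} Then $b^2\kk=\kk$ or $\hk\in\sk(b)$. Either way, $d\kk\subset\kk$ for one of $d=b^{\pm2}$. Lemma \ref{Three}, applied to $c\kk,b^2c\kk,b^4c\kk$, gives $m\in\{1,2\}$ such that $c\kk$ and $d^mc\kk$ are disjoint. Both lie in $\kk$. So $c,\,d^mc$ is a free pair of length at most $6$, a contradiction.

\emph{Case 2: $\kk^*$ is small.} Lemma \ref{Three}, applied to $c\kk,bc\kk,b^2c\kk$, gives $m\in\{1,2\}$ with $b^mc\kk\subset c\kk^*$. Thus $w=c^{-1}b^mc$ sends $\kk$ into $\kk^*$. By the same lemma, no three of $\kk^*,b\kk^*,\dots,b^5\kk^*$ meet pairwise. As $R(3,3)=6$, some three are pairwise disjoint. Translating the middle one to $\kk^*$, we find $-4\leq i<0<j\leq4$ such that $b^i\kk^*$ and $b^j\kk^*$ are disjoint subsets of $\kk$. Then $b^iw\kk$ and $b^jw\kk$ are disjoint subsets of $\kk$. So $b^iw,\,b^jw$ is a free pair of length at most $4+6=10$, a contradiction.
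\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Assume that (1) fails.

\emph{Case 1: the axes of the elements of $F$ are all parallel to one line $\ell$.} Then $F$ acts on $T_\ell$, which is an $\R$-tree by Lemma \ref{Tree}. A common fixed point gives an invariant line in $X$. If there is none, then by Serre's lemma some word $g$ of length at most $2$ translates along a line $\lambda\subset T_\ell$. For $s\in F$, the word $sgs^{-1}$ has length at most $4$ and translates along $s\lambda$, so $s\lambda=\lambda$ by Lemma \ref{TreePair}. The plane $\R\times\lambda$ is therefore invariant.

\emph{Case 2: the axes are not all parallel.} Let $\Sigma=\bigcup_{s\in F}\sk(s)$. By Proposition \ref{Key} and Lemma \ref{Basic}(2), the following holds for every $s\in F$:
\begin{equation}\tag{$*$}
\text{each member of $\Sigma-\sk(s)$ is $s^2$-invariant and crosses all of $\sk(s)$.}
\end{equation}

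We claim that $\Sigma$ is a grid $\Sigma_1\sqcup\Sigma_2$ and that, for each $s\in F$, the set $\sk(s)$ is one of $\Sigma_1,\Sigma_2,\Sigma$ and $s^2$ preserves both $\Sigma_i$. If all the skewer sets equal $\Sigma$, this follows from Lemma \ref{Same}. Otherwise, let $\Sigma_1$ be one that does not, and put $\Sigma_2=\Sigma-\Sigma_1$. By $(*)$, every member of $\Sigma_1$ crosses every member of $\Sigma_2$, so each $\Sigma_i$ consists of disjoint hyperplanes. By $(*)$ again, a skewer set that meets $\Sigma_i$ contains it. Thus each $\sk(s)$ is $\Sigma_1$, $\Sigma_2$ or $\Sigma$. In the first two cases $s^2$ preserves both $\Sigma_i$ by $(*)$. In the third it does so because $s$ preserves or exchanges them. Finally, each $\Sigma_i$ is an $s^2$-invariant subset of some $\sk(s)$, so it is a bi-infinite chain. This proves the claim.

Let $E$ be the plane that Lemma \ref{Plane} associates to $\Sigma$. It is invariant under $s^2$ for all $s\in F$. We show that it is invariant under each $b\in F$. This is clear if $\sk(b)=\Sigma$, so by symmetry assume that $\sk(b)=\Sigma_1$. The lines $E\cap\hk$ with $\hk\in\Sigma_2$ are $b^2$-invariant by $(*)$, and hence parallel to $\ell_b$. So $E=\R\times\lambda$ for a line $\lambda\subset T_{\ell_b}$. Choose $a\in F$ with $\Sigma_2\subset\sk(a)$. The group $\langle a^2\rangle$ preserves $E$ and freely permutes the lines $E\cap\hk$. Thus $a^2$ acts on $T_{\ell_b}$ and translates along $\lambda$. Lemma \ref{TreePair}, applied to $a^2$ and $ba^2b^{-1}$, gives $b\lambda=\lambda$. Hence $bE=E$.
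\end{proof}

\begin{remark}\label{Eight}
At the cost of a few more lines, $10$ can be replaced by $8$ in the theorem and its corollary. Only Case 2 of Proposition \ref{Key} uses words of length more than $6$, so we redo that case.

Given a small halfspace $\h$, put $g_\h=b$ if its $\langle b\rangle$-orbit is finite. Otherwise choose $g_\h\in\{b,b^2\}$ with $g_\h\h\cap\h=\emptyset$. The proof of Lemma \ref{Three} shows that in both cases
\[g_\h\h\cap\h=\emptyset,\qquad g_\h\h\neq g_\h^{-1}\h,\qquad g_\h^{-2}\h\cap\h\cap g_\h^2\h=\emptyset.\]
Let $f=g_{c\kk}$ and $g=g_{\kk^*}$. Let $A,B$ be the two halfspaces $c^{-1}f^{\pm1}c\kk$, named so that $A$ is no farther from $\ell_b$ than $B$ is. They lie in $\kk^*$, and neither contains the other. The four words $g^{\pm1}c^{-1}f^{\pm1}c$ have length at most $8$ and send $\kk$ to its subsets $g^{\pm1}A$, $g^{\pm1}B$. It suffices to show that two of these subsets are disjoint.

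If not, then for each $e=\pm2$ the halfspaces $A,B,g^eA$ meet pairwise. They all miss $\ell_b$ and their hyperplanes cannot cross pairwise, so one contains another. Comparing distances from $\ell_b$, we get $g^eA=A$ or $B\subset g^eA$. Hence $A$ or $B$ lies in $g^{-2}\kk^*\cap\kk^*\cap g^2\kk^*$, which is empty.
\end{remark}

Corollary \ref{Cor} is deduced as in \cite{KS}. An automorphism of $X$ without fixed points is hyperbolic \cite{B}, so the theorem applies to the non-trivial elements of any finite generating set $S$ of $G$. If $G$ preserved a flat, it would act on it freely with discrete orbits, and so be virtually abelian by Bieberbach's theorem. Therefore $B(S,10)$ contains a free pair.

\begin{thebibliography}{99}

\bibitem{AN} R. Alperin and G. Noskov, \emph{Uniform growth, actions on trees and $GL_2$}, in: Computational and statistical group theory, Contemp. Math. 298, Amer. Math. Soc., 2002.

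\bibitem{B} M. Bridson, \emph{On the semisimplicity of polyhedral isometries}, Proc. Amer. Math. Soc. 127 (1999), 2143--2146.

\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{BdlH} M. Bucher and P. de la Harpe, \emph{Free products with amalgamation, and HNN-extensions of uniformly exponential growth}, Math. Notes 67 (2000), 686--689.

\bibitem{CS} P.-E. Caprace and M. Sageev, \emph{Rank rigidity for CAT(0) cube complexes}, Geom. Funct. Anal. 21 (2011), 851--891.

\bibitem{Chiswell} I. Chiswell, \emph{Introduction to $\Lambda$-trees}, World Scientific, 2001.

\bibitem{GJN} R. Gupta, K. Jankiewicz and T. Ng, \emph{Groups acting on CAT(0) cube complexes with uniform exponential growth}, Algebr. Geom. Topol. 23 (2023), 13--42.

\bibitem{J} K. Jankiewicz, \emph{Lower bounds on cubical dimension of $C'(1/6)$ groups}, arXiv:1901.00930.

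\bibitem{KS} A. Kar and M. Sageev, \emph{Uniform exponential growth for CAT(0) square complexes}, Algebr. Geom. Topol. 19 (2019), 1229--1245.

\bibitem{S} M. Sageev, \emph{CAT(0) cube complexes and groups}, in: Geometric group theory, IAS/Park City Math. Ser. 21, Amer. Math. Soc., 2014.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Wilson} J. S. Wilson, \emph{On exponential growth and uniformly exponential growth for groups}, Invent. Math. 155 (2004), 287--303.

\end{thebibliography}

\end{document}
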